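# The $\phi_{1,3}$ monomial basis conjecture for the Virasoro minimal series

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $1<p'/p<2$, B. Feigin, E. Feigin, Jimbo, Miwa and Takeyama conjectured a basis of the modules of the Virasoro minimal model $M(p,p')$, consisting of monomials in the modes of the field $\phi_{1,3}$. They computed the character of the associated filtration when $p'=p+1$. We prove their conjecture, and hence the character formula, for all $1<p'/p<2$. More generally, we construct such bases for a larger family of difference conditions and starting vectors. Our range of starting vectors is exactly the range in which the polynomials in the character formula have nonnegative coefficients. For $p'/p>2$ the formula fails.

## 1. Introduction

### 1.1. Setting

Let $3\le p<p'$ be coprime integers and put $\kappa=p/p'$. For $1\le r<p$ and $1\le s<p'$, let $M_{r,s}$ be the irreducible Virasoro module with central charge $13-6(\kappa+\kappa^{-1})$ and highest weight
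$$\Delta_{r,s}=\frac{(rp'-sp)^2-(p'-p)^2}{4pp'}.$$
Fix $r$. Write $M_s=M_{r,s}$, let $|s\rangle$ be its highest weight vector, and put $\Delta_s=\Delta_{r,s}$ for all $s\in\mathbb Z$. Then
$$\Delta_{s+2}-\Delta_s=(s+1)\kappa-r,\qquad \Delta_{-s}-\Delta_s=rs. \tag{1.1}$$

For $1\le s,s'<p'$, write $s\sim s'$ if $s-s'\in\{0,\pm2\}$ and $(s,s')\ne(1,1),(p'-1,p'-1)$. For such a pair there is a primary field of weight $h=\Delta_{1,3}=2\kappa-1$,
$$\phi^{s',s}(z)=\sum_{n\in\Delta_{s'}-\Delta_s+\mathbb Z}\phi^{s',s}_{-n}z^{n-h},\qquad \phi^{s',s}_{-n}:(M_s)_d\to (M_{s'})_{d+n}.$$
It is normalized by $\phi^{s',s}_{\Delta_s-\Delta_{s'}}|s\rangle=|s'\rangle$.

Fix $1\le b<p'$. For $a\equiv b \pmod 2$, a *monomial of length $m$* in $M_a$ is an expression
$$\phi^{s_0,s_1}_{-n_1}\cdots\phi^{s_{m-1},s_m}_{-n_m}|b\rangle,\qquad a=s_0\sim s_1\sim\dots\sim s_m=b. \tag{1.2}$$
Let $E_m(M_a)$ be the span of the monomials of length at most $m$, with $E_{-1}=0$. This is the *$\phi_{1,3}$-filtration*.

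Given weights $w(\cdot,\cdot,\cdot)$, call (1.2) *admissible* if $m=0$, or if
$$n_i-n_{i+1}\ge w(s_{i-1},s_i,s_{i+1})\quad(1\le i<m),\qquad n_m\ge\Delta_{s_{m-1}}-\Delta_b+\delta_{s_{m-1},b}. \tag{1.3}$$

With $(q)_n=\prod_{i=1}^n(1-q^i)$, put
$$T_{m,l}=\sum_{\substack{i,j,k\ge0\\ i+j+k=m,\ i-k=l}}\frac{q^{mj+2ik}}{(q)_i(q)_j(q)_k},\qquad 
\chi_{a,m}=\sum_{\alpha}\operatorname{sgn}(\alpha)\,q^{\Delta_\alpha}\,T_{m,(b-\alpha)/2}.$$
Here and below, $\alpha$ runs over $\pm a+2p'\mathbb Z$, and $\operatorname{sgn}(\alpha)=\pm1$ accordingly. In the notation of [FFJMT], $\chi_{a,m}=q^{\Delta_a}I^{(p,p')}_{r,a,b,m}(q)/(q)_m$.

### 1.2. Previous results

Call $b$ *minimal* if it minimizes $\Delta_s$ among the $1\le s<p'$ of its parity. For $1<p'/p<2$ and minimal $b$, the authors of [FFJMT] defined weights $w$, which we recall in §2.2. They conjectured that the admissible monomials form a basis of $M_a$ compatible with the filtration [FFJMT, Introduction and Conjecture 2.1]. They proved two supporting statements.

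* The admissible monomials of length $m$ have generating function $\chi_{a,m}$, and $\sum_m\chi_{a,m}=\operatorname{ch}M_a$.
* Their main theorem: in the unitary case $p'=p+1$,
$$\operatorname{ch}\bigl(E_m(M_a)/E_{m-1}(M_a)\bigr)=\chi_{a,m}. \tag{1.4}$$

The analogous basis theorem for the field $\phi_{2,1}$, with $1<p'/p<2$, was proved by B. Feigin, Jimbo, Miwa, Mukhin and Takeyama [FJMMT1]; see also [FJMMT2]. To my knowledge, the $\phi_{1,3}$ conjecture has remained open even for the unitary series, and (1.4) has remained open for the non-unitary series.

### 1.3. New results

**Theorem A.** *Let $1<p'/p<2$ and let $b$ be minimal. Then the conjecture of [FFJMT] is true, and (1.4) holds for all $a$ and $m$.*

This is a special case of a more general theorem. A *staircase* is a sequence $(\mu_k)_{k\in\mathbb Z}$ in $\mathbb Z+\frac12$ such that:

* $\mu_k=k-\frac12$ and $\mu_{p'-k}=p-k+\frac12$ for all $k\le2$;
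* every increment $\mu_{k+1}-\mu_k$ is $0$ or $1$, and no two consecutive increments are $0$.

Given a staircase, put
$$A_s=1-(\mu_s-\mu_{s-1}),\qquad B_s=1-(\mu_{s+1}-\mu_s),\qquad \xi_k=k\kappa-\mu_k .$$
Thus $A_s,B_s\in\{0,1\}$ and $A_sB_s=B_sA_{s+2}=0$. Define weights by $w(a,x,c)=w(c,x,a)$ and
$$\begin{aligned}
w(s-2,s,s+2)&=2\kappa, & w(s,s,s)&=1+A_s+B_s,\\
w(s,s+2,s+2)&=\tfrac32-\xi_{s+1}, & w(s,s+2,s)&=1+B_s-2\xi_{s+1},\\
w(s,s,s+2)&=\tfrac32+\xi_{s+1}, & w(s,s-2,s)&=1+A_s+2\xi_{s-1}.
\end{aligned} \tag{1.5}$$

**Theorem B.** *Let $\mu$ be any staircase with $\mu_{b-1}<r<\mu_{b+1}$, and use the weights (1.5). Then the admissible monomials form a basis of $M_a$, those of length at most $m$ form a basis of $E_m(M_a)$, and (1.4) holds.*

**Theorem C.** *The following are equivalent:*

1. *$r\le b\le 2r$ and $p-r\le p'-b\le 2(p-r)$;*
2. *some staircase satisfies $\mu_{b-1}<r<\mu_{b+1}$;*
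3. *all the polynomials $q^{-\Delta_a}(q)_m\chi_{a,m}$ have nonnegative coefficients.*

*In particular, (1.4) holds throughout the region (1). If $b>2r$ or $p'-b>2(p-r)$, then (1.4) is false for some $a$ and $m$. This happens for every $(r,b)$ when $p'/p>2$.*

For each $r$ there are only two minimal values of $b$, and the region (1) is in general much larger. Outside that region we do not determine the character of the filtration.

As in [FJMMT1], we first prove spanning and then compare characters. Spanning is the step that was missing in [FFJMT]. We obtain it by duality, from a Wronskian inequality for two-point functions, without writing down the quadratic relations (§§3–5). The count in §6 follows the recursion and reflection method of [FFJMT, §2.4], extended to all staircases.

## 2. Staircases

### 2.1. Normalized weights and mirror symmetry

Given a staircase, choose $\psi:b+2\mathbb Z\to\frac12\mathbb Z$ with $\psi(s+2)-\psi(s)=\mu_{s+1}-r$. Put $\theta(s)=\Delta_s-\psi(s)$ and
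$$\sigma_s=1-A_s-B_s=\mu_{s+1}-\mu_{s-1}-1\in\{0,1\}.$$
By (1.1), $\theta(s+2)-\theta(s)=\xi_{s+1}$. Hence (1.5) can be written as
$$w(a,x,c)=1+H(a,x,c)+\theta(a)-2\theta(x)+\theta(c), \tag{2.1}$$
where $H(a,x,c)=\frac12$ if $|a-c|=2$, and
$$H(s\pm2,s,s\mp2)=\sigma_s,\quad H(s,s,s)=1-\sigma_s,\quad H(s,s+2,s)=B_s,\quad H(s,s-2,s)=A_s .$$

We also have $w(a,x,c)\equiv\Delta_a-2\Delta_x+\Delta_c \pmod{\mathbb Z}$. So the two sides of each inequality in (1.3) differ by an integer.

The *mirror symmetry* replaces $r$ by $p-r$, each label $s$ by $p'-s$, and $\mu_k$ by $p-\mu_{p'-k}$. It preserves the modules, since $M_{r,s}\cong M_{p-r,p'-s}$. It exchanges $A$ and $B$, and it preserves $w$, $H$, $\psi$ and $\chi_{a,m}$.

### 2.2. Theorem B implies Theorem A

Let $\frac12<\kappa<1$ and put $\tau(s)=\lfloor(s+1)\kappa\rfloor-\lfloor(s-1)\kappa\rfloor\in\{1,2\}$. In [FFJMT, §2.3], $s$ has type $2$ if $\tau(s)=2$, and is assigned a type $1_A$ or $1_B$ if $\tau(s)=1$. We use only the following requirements imposed there:

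* $1$ has type $1_A$, $2$ does not have type $1_A$, and $p'-2$ does not have type $1_B$;
* the types of $(s,s+2)$ are never $(1_B,1_A)$.

Let $(\mathsf x,\mathsf y)=(2,3),(3,2),(2,4)$ for the types $1_A,1_B,2$, and let $\vartheta$ be the fractional part of $(s+1)\kappa$. In the layout of (1.5), the weights of [FFJMT] are
$$\begin{array}{ll}2\kappa,&3-\tau(s),\\ 2-\vartheta,\qquad&\mathsf x-2\vartheta,\\ 1+\vartheta,&\mathsf y-4\kappa+2\vartheta.\end{array}$$

For $1\le k<p'$ with $k\not\equiv b\pmod 2$, put $\mu_k=\lfloor k\kappa\rfloor+\frac12$. For $2\le s\le p'-2$ with $s\equiv b$, put $\mu_s=\mu_{s-1}$ if $s$ has type $1_A$, and $\mu_s=\mu_{s-1}+1$ otherwise. For these $s$, the types $1_A,1_B,2$ give $(A_s,B_s)=(1,0),(0,1),(0,0)$. By the two requirements, these values extend to a staircase.

Now $\xi_{s+1}=\vartheta-\frac12$, $\mathsf x=2+B_s$ and $\mathsf y=2\tau(s)+A_s$, so the two sets of weights agree. At $s=1$ and $s=p'-1$, the only type-dependent weights that occur are $w(1,3,1)$ and $w(p'-1,p'-3,p'-1)$. Both equal $4-4\kappa$ in either definition.

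If $b$ is minimal, then $(b-1)\kappa<r<(b+1)\kappa$. Each inequality follows from (1.1) when the neighbour $b\mp2$ lies in $[1,p'-1]$, and from $1\le r\le p-1$ otherwise. Hence $\mu_{b-1}<r<\mu_{b+1}$, and Theorem B applies.

In §§3–6 we fix an arbitrary staircase.

## 3. Two-point functions

### 3.1. Results used from the literature

Let $V=M_{1,1}$ be the simple Virasoro vertex operator algebra. Let $\Phi=M_{1,3}$, with highest weight vector $\phi$.

**Fusion rules** [W]. The algebra $V$ is rational, and $M_{1,\nu}\boxtimes M_{r,c}\cong\bigoplus_aM_{r,a}$, where the sum is over the $a$ satisfying
$$a+c+\nu\text{ odd},\qquad |a-c|<\nu<\min(a+c,\,2p'-a-c). \tag{3.1}$$
The weights $\Delta_s$, for $1\le s<p'$ of a fixed parity, are distinct. Indeed, $\Delta_s=\Delta_{s'}$ with $s\neq s'$ would force $\frac{s+s'}2\kappa=r$, which is impossible by coprimality.

For $a\equiv c\pmod 2$, put
$$X=\{x: a\sim x\sim c\},\qquad N=\{\nu\in\{1,3,5\}:\nu<2p'-6\text{ and (3.1) holds}\}.$$
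For $\nu\in N$, choose nonzero intertwining operators $\mathcal Y^\nu$ of type $\binom{M_{1,\nu}}{\Phi\ \Phi}$ and $\mathcal Y_\nu$ of type $\binom{M_a}{M_{1,\nu}\ M_c}$. Each is unique up to a scalar. We take $\mathcal Y_1$ to be the action of $V$, we take $\mathcal Y_3(\phi,z)=\phi^{a,c}(z)$, and we normalize
$$\mathcal Y^\nu(\phi,z)\phi=z^{\beta_\nu}\omega_\nu(z),\qquad \omega_\nu(z)\in M_{1,\nu}[[z]],$$
so that $\omega_\nu(0)$ is the highest weight vector. Here $\beta_\nu=\Delta_{1,\nu}-2h$, that is,
$$\beta_1=2-4\kappa,\qquad\beta_3=1-2\kappa,\qquad\beta_5=2\kappa .$$

**Associativity** [H1, H2, H3]. The $V$-modules form a braided tensor category. There is an invertible matrix $F=(F_{x\nu})_{x\in X,\nu\in N}$ such that
$$\langle u,\phi^{a,x}(z_1)\phi^{x,c}(z_2)v\rangle=\sum_{\nu\in N}F_{x\nu}\,\bigl\langle u,\mathcal Y_\nu\bigl(\mathcal Y^\nu(\phi,z_1-z_2)\phi,z_2\bigr)v\bigr\rangle \tag{3.2}$$
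for all $v\in M_c$, all $u$ in the graded dual of $M_a$, and $z_1>z_2>z_1-z_2>0$. The left side converges absolutely for $|z_1|>|z_2|>0$. Each term on the right converges absolutely for $|z_2|>|z_1-z_2|>0$. These functions continue analytically along all paths in $\{z_1z_2(z_1-z_2)\neq0\}$. The matrix $F$ is the transition matrix between the bases of $\operatorname{Hom}(\Phi\boxtimes\Phi\boxtimes M_c,M_a)$ given by the two bracketings.

**Skew-symmetry** [FHL]. If $\mathcal Y$ is an intertwining operator of type $\binom{M}{\Phi\ \Phi}$, then so is $(v_1,v_2)\mapsto e^{zL_{-1}}\mathcal Y(v_2,e^{\pi\mathrm i}z)v_1$. By uniqueness of $\mathcal Y^\nu$ and comparison of leading terms,
$$e^{zL_{-1}}\omega_\nu(-z)=\omega_\nu(z). \tag{3.3}$$

### 3.2. Consequences

Let $v\in(M_c)_d$, and let $u$ be a linear functional on $(M_a)_{d+n}$, extended by zero to $M_a$. For $\operatorname{Re}y>0$ and $x\in X$, put
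$$f_x(y)=\langle u,\phi^{a,x}(e^{y/2})\phi^{x,c}(e^{-y/2})v\rangle=\sum_{n_1+n_2=n}\langle u,\phi^{a,x}_{-n_1}\phi^{x,c}_{-n_2}v\rangle\,e^{(n_1-n_2)y/2}.$$
Only $n_2\in\Delta_x-d+\mathbb Z_{\ge0}$ contribute. If $f_x\ne0$, let $g_x$ be the largest value of $n_1-n_2$ with a nonzero coefficient. Then $f_x$ is $e^{g_xy/2}$ times a holomorphic function of $e^{-y}$ in the unit disc, and
$$g_x\equiv 2d+n-2\Delta_x\pmod{2\mathbb Z}. \tag{3.4}$$

**Lemma 3.1.** *There are even holomorphic functions $G_\nu$ on the strip $|\operatorname{Im}y|<2\pi$ such that*
$$f_x(y)=\sum_{\nu\in N}F_{x\nu}\,y^{\beta_\nu}G_\nu(y).$$
*Moreover, $G_1(0)=\langle u,v\rangle$ if $1\in N$, and $G_3(0)=\langle u,\phi^{a,c}_{-n}v\rangle$ if $3\in N$.*

*Proof.* Put $\Omega_\nu(z_1,z_2)=\langle u,\mathcal Y_\nu(\omega_\nu(z_1-z_2),z_2)v\rangle$. This is a power of $z_2$ times a convergent power series in $(z_1-z_2)/z_2$, so it is holomorphic near $(1,1)$. By (3.3) and the $L_{-1}$-derivative property, it is symmetric in $z_1$ and $z_2$.

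By (3.2), the stated formula holds for small $y>0$ with
$$G_\nu(y)=\Bigl(\frac{2\sinh(y/2)}{y}\Bigr)^{\beta_\nu}\Omega_\nu(e^{y/2},e^{-y/2}).$$
This function is even and holomorphic near $0$, and has the stated value at $0$.

Since $G_\nu=y^{-\beta_\nu}\sum_x(F^{-1})_{\nu x}f_x$, it continues along all paths in the strip punctured at $0$. Its monodromy around $0$ is trivial, so it is holomorphic on the whole strip. ∎

**Lemma 3.2.** *The monomials (1.2) span $M_a$.*

*Proof.* First take $c=a$, so that $1\in N$. Suppose $u$ annihilates all the vectors $\phi^{a,x}_{-n_1}\phi^{x,a}_{-n_2}v$ with $n_1+n_2=n$. Then $G_1=0$, so all coefficients of the series $\Omega_1$ vanish.

The coefficient of $z^2$ in $\omega_1(z)$ lies in $V_2=\mathbb C L_{-2}\mathbf 1$. It is nonzero, because $L_2$ sends it to $(\beta_1+3h)\mathbf 1=h\mathbf 1\neq 0$. Thus $\langle u,L_{-n}v\rangle=0$.

It follows that $L_{-n}v$ is a linear combination of the vectors $\phi^{a,x}_{-n_1}\phi^{x,a}_{-n_2}v$. So the span of the monomials is a submodule of $M_a$. It contains $|a\rangle$ by the normalization of the fields, and hence equals $M_a$. ∎

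**Lemma 3.3.** *Suppose $a=c=p'/2$. Then $F_{x\nu}=0$ if and only if $F_{p'-x,\nu}=0$. Likewise, $(F^{-1})_{\nu x}=0$ if and only if $(F^{-1})_{\nu,p'-x}=0$.*

*Proof.* The space $\mathcal H=\operatorname{Hom}(\Phi\boxtimes\Phi\boxtimes M_a,M_a)$ has two decompositions into lines. The line $\mathcal H_x$ consists of the maps that factor through $1\boxtimes f$ with $f:\Phi\boxtimes M_a\to M_x$. The line $\mathcal H^\nu$ consists of the maps that factor through $f\boxtimes1$ with $f:\Phi\boxtimes\Phi\to M_{1,\nu}$.

Let $S=M_{1,p'-1}$. By (3.1), $S\boxtimes S\cong V$ and $M_x\boxtimes S\cong M_{p'-x}$. In particular $M_a\boxtimes S\cong M_a$, so the equivalence $-\boxtimes S$ induces a linear automorphism of $\mathcal H$. This automorphism preserves each $\mathcal H^\nu$ and sends $\mathcal H_x$ to $\mathcal H_{p'-x}$. Both assertions follow. ∎

## 4. Straightening a product of two modes

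**Proposition 4.1.** *Let $v\in M_c$ be homogeneous, let $a\sim x\sim c$, and put $n=n_1+n_2$. Then $\phi^{a,x}_{-n_1}\phi^{x,c}_{-n_2}v$ is a linear combination of:*

* *the vectors $\phi^{a,x'}_{-n_1'}\phi^{x',c}_{-n_2'}v$ with $n_1'+n_2'=n$ and $n_1'-n_2'\ge w(a,x',c)$;*
* *the vector $\phi^{a,c}_{-n}v$, if $a\sim c$;*
* *the vector $v$, if $a=c$ and $n=0$.*

*Proof.* Let $v\in(M_c)_d$. Let $u$ be a functional on the finite-dimensional space $(M_a)_{d+n}$ that annihilates the listed vectors. It suffices to show that all the $f_x$ vanish. Suppose instead that their span $\mathcal F$ has dimension $k\ge1$. By Lemma 3.1, $\mathcal F$ is also spanned by the functions $y^{\beta_\nu}G_\nu$.

Write $w_x=w(a,x,c)$. The assumption on $u$ gives
$$g_x\le w_x-1\quad\text{whenever } f_x\ne0. \tag{4.1}$$
It also gives $G_\nu(0)=0$ for $\nu\in N\cap\{1,3\}$. Since $G_\nu$ is even, $y^{\beta_\nu}G_\nu$ is $y^{\gamma_\nu}$ times an even holomorphic function on the strip, where
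$$\gamma_1=4-4\kappa,\qquad\gamma_3=3-2\kappa,\qquad\gamma_5=2\kappa .$$

**Step 1: a Fuchs-type inequality.** Suppose $\{f_x\}_{x\in X'}$ and $\{y^{\beta_\nu}G_\nu\}_{\nu\in N'}$ are bases of $\mathcal F$. We claim that
$$D:=\sum_{x\in X'}g_x-\sum_{\nu\in N'}\gamma_\nu+\binom k2\ \in\ \mathbb Z_{\ge0}. \tag{4.2}$$

Let $W\neq0$ be the Wronskian of a basis of $\mathcal F$. Put $\gamma=\sum_{\nu\in N'}\gamma_\nu-\binom k2$ and
$$P(y)=W(y)\,(2\sinh(y/2))^{-\gamma}.$$
Computing $W$ in the second basis shows that $P$ is even and holomorphic on the strip $|\operatorname{Im}y|<2\pi$. Computing $W$ in the first basis shows that, for $\operatorname{Re}y>0$, the function $P$ is $e^{Dy/2}$ times a holomorphic function of $e^{-y}$ in the unit disc. Thus
$$P(y+2\pi\mathrm i)=e^{\pi\mathrm iD}P(y),$$
and $P$ extends to a nonzero even entire function.

Evenness forces $e^{\pi\mathrm iD}=e^{-\pi\mathrm iD}$, so $D\in\mathbb Z$. If $D<0$, then $P$ is bounded and tends to $0$ as $\operatorname{Re}y\to\pm\infty$. This contradicts Liouville's theorem, and (4.2) follows.

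**Step 2: the list of cases.** Up to mirror symmetry, the cases with $X\ne\emptyset$ are as follows.

| $a,c$ | $X$ | $N$ | $\sum_{x\in X} w_x$ |
|---|---|---|---|
| $a-c=\pm4$ | $(a+c)/2$ | $5$ | $2\kappa$ |
| $\{a,c\}=\{1,3\}$, $p'\ge5$ | $3$ | $3$ | $3-2\kappa$ |
| $a=c=1$ | $3$ | $1$ | $4-4\kappa$ |
| $a=c=2$, $p'=4$ | $2$ | $1$ | $1=4-4\kappa$ |
| $\{a,c\}=\{s,s+2\}$, $2\le s\le p'-4$ | $s,s+2$ | $3,5$ | $3$ |
| $a=c=2$, $p'\ge5$ | $2,4$ | $1,3$ | $7-6\kappa$ |
| $a=c=s$, $3\le s\le p'-3$ | $s-2,s,s+2$ | $1,3,5$ | $7-4\kappa$ |

The last column follows from (1.5), using $B_1=A_2=0$, $B_2=0$ when $p'=4$, and
$$\xi_2=2\kappa-\tfrac32,\qquad \xi_3=3\kappa-\tfrac52+B_2,\qquad \xi_{s+1}-\xi_{s-1}=2\kappa-2+A_s+B_s.$$
In every row,
$$\sum_{x\in X}w_x=\sum_{\nu\in N}\gamma_\nu. \tag{4.3}$$

**Step 3: the case $k=|X|$.** By (4.1) and (4.3), $D\le\binom k2-k$. This contradicts (4.2) if $k\le2$.

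If $k=3$, it forces $g_x=w_x-1$ for all $x$. By (3.4), the three numbers $w_x+2(\Delta_x-\Delta_s)$ are then congruent modulo $2$. By (1.1) and (1.5), for $x=s-2,s,s+2$ they are congruent to
$$A_s,\qquad 1+A_s+B_s,\qquad B_s$$
respectively. This requires $A_s=B_s=1$, which is impossible.

**Step 4: the case $|X|=2$, $k=1$.** By (4.2), $w_x-\gamma_\nu\in\mathbb Z$ for some $x$ and $\nu$. We use the fact that $j\kappa\in\mathbb Z$ if and only if $p'\mid j$.

In the fifth row of the table, $w_x\equiv\pm(s+1)\kappa$ and $\gamma_\nu\equiv\pm2\kappa$ modulo $\mathbb Z$. So $p'$ divides $s-1$ or $s+3$, contrary to $2\le s\le p'-4$.

In the sixth row, $w_x\equiv0$ or $-6\kappa$, and $\gamma_\nu\equiv-4\kappa$ or $-2\kappa$. So $p'\mid4$, contrary to $p'\ge5$.

**Step 5: the case $|X|=3$, $k\in\{1,2\}$.** Here $a=c=s$ and $p'\ge6$. We use the standard reducibility argument for hypergeometric monodromy groups; compare [BH].

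Let $U\subset\mathbb C^X$ be the span of the values of $f=(f_x)_{x\in X}$. It has dimension $k$, and it contains the values of every analytic continuation of $f$. Put $\zeta=e^{2\pi\mathrm i\kappa}$, a primitive $p'$-th root of unity. Ordering $X$ and $N$ increasingly, define
$$\rho_\infty=\operatorname{diag}(\zeta^{s-1},1,\zeta^{-s-1}),\qquad \rho_0=F\operatorname{diag}(\zeta^{-2},-\zeta^{-1},\zeta)F^{-1}.$$
The diagonal entries are $e^{2\pi\mathrm i(\Delta_s-\Delta_x)}$ and $e^{\pi\mathrm i\beta_\nu}$ respectively.

By (3.4), $f(y+2\pi\mathrm i)=\pm\rho_\infty f(y)$. By Lemma 3.1, continuation along a small half-circle $y\mapsto e^{\pi\mathrm i}y$ multiplies $f$ by $\rho_0$. Hence $U$ is invariant under $\rho_0$ and $\rho_\infty$.

We claim that $R=\rho_0\rho_\infty^{-1}$ is diagonalizable with eigenvalues $1,1,-1$. Let $f^0$ be the vector of two-point functions formed from $|s\rangle$ and its dual functional. Its components are $e^{(\Delta_s-\Delta_x)y}(1+O(e^{-y}))$. They are linearly independent because the $\Delta_x$ are distinct. Continue $f^0$ to the plane cut along the rays $2\pi\mathrm ij+(-\infty,0]$, $j\in\mathbb Z$. For $0<\operatorname{Im}y<2\pi$ we have
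$$f^0(y)=\rho_0f^0(-y)=Rf^0(2\pi\mathrm i-y).$$
Applying this twice gives $R^2=1$. Also $\det R=-1$. Finally $R\neq-1$, since $\rho_\infty$ has the eigenvalue $1$, while $\rho_0$ does not have the eigenvalue $-1$ for $p'\ge6$. This proves the claim.

Consequently $R$ is the identity on one of the nonzero spaces $U$ and $\mathbb C^X/U$. On that space $\rho_0=\rho_\infty$. Because $3\le s\le p'-3$, neither $\zeta^{-2}$ nor $\zeta$ is an eigenvalue of $\rho_\infty$. So that space is a line on which both operators act by $-\zeta^{-1}$, and this is a simple eigenvalue of $\rho_0$. Since $-\zeta^{-1}\neq1$, we get $\zeta^s=-1$, that is, $s=p'/2$.

There are now two possibilities.

* $k=1$, and $U$ is spanned by the column $(F_{x3})_{x\in X}$.
* $k=2$, and $U$ is the kernel of the row $((F^{-1})_{3x})_{x\in X}$. In this case $G_3=0$.

The column or row in question is an eigenvector of the diagonal matrix $\rho_\infty$, with eigenvalue different from $1$. So its middle entry is zero. By Lemma 3.3, both of its outer entries are nonzero. In either case, $f_{s-2}$ and $f_{s+2}$ are therefore nonzero and proportional. By (4.1) and the table,
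$$g_{s+2}=g_{s-2}\le\frac{w_{s-2}+w_{s+2}}2-1=\frac{5-w_s}2-2\kappa,\qquad w_s\in\{1,2\}.$$

If $k=1$, take $X'=\{s+2\}$ and $N'=\{3\}$. Then $D\le-(1+w_s)/2<0$. If $k=2$, take $X'=\{s,s+2\}$ and $N'=\{1,5\}$. Then $D\le(w_s-3)/2<0$. Both contradict (4.2).

All cases are excluded, so $\mathcal F=0$. ∎

## 5. Spanning

**Proposition 5.1.** *The admissible monomials of length at most $m$ span $E_m(M_a)$.*

*Proof.* For a monomial (1.2), put
$$e_i=\Delta_b+n_{i+1}+\dots+n_m-\theta(s_i)\ \in\ \psi(s_i)+\mathbb Z\qquad(0\le i\le m).$$
If the monomial is a nonzero vector, then $e_i\ge\psi(s_i)$ for all $i$. By (2.1), the $i$-th difference condition in (1.3) reads
$$e_{i-1}-2e_i+e_{i+1}\ge1+H(s_{i-1},s_i,s_{i+1}). \tag{5.1}$$

Choose $\eta:b+2\mathbb Z\to\mathbb Z$ with $\eta(s+2)-\eta(s-2)=B_s-A_s$. Order the nonzero monomials lexicographically by the triple
$$\Bigl(m,\ \sum_ie_i,\ \sum_i\eta(s_i)\Bigr).$$
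For fixed $m$, the last two entries lie in $\frac12\mathbb Z$ and are bounded below. So there is no infinite descending chain. It suffices to write every nonzero non-admissible monomial as a combination of smaller ones.

Suppose the condition on $n_m$ fails. Since the monomial is nonzero, its last factor is $\phi_0^{b,b}$. This factor fixes $|b\rangle$, so the monomial equals a shorter one.

Otherwise (5.1) fails for some $i$, and its left side is at most $H(s_{i-1},s_i,s_{i+1})$. Apply Proposition 4.1 to the factors in positions $i$ and $i+1$. This gives shorter monomials, together with monomials in which only the pair $(s_i,e_i)$ has changed, to a pair $(s_i',e_i')$ satisfying (5.1). Since $0\le H\le1$,
$$2(e_i-e_i')\ge1+H(s_{i-1},s_i',s_{i+1})-H(s_{i-1},s_i,s_{i+1})\ge0 .$$
If $e_i'<e_i$, the new monomial is smaller.

If $e_i'=e_i$, then the old value of $H$ is $1$ and the new one is $0$, so $s_i'\neq s_i$. Also $\psi(s_i)\equiv\psi(s_i')\pmod{\mathbb Z}$, which excludes $|s_i-s_i'|=2$. Hence $s_{i-1}=s_{i+1}=s$, and one of the following holds:

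* $(s_i,s_i')=(s-2,s+2)$ and $(A_s,B_s)=(1,0)$;
* $(s_i,s_i')=(s+2,s-2)$ and $(A_s,B_s)=(0,1)$.

In both cases $\eta(s_i')=\eta(s_i)-1$, so the new monomial is again smaller. ∎

## 6. Counting

In this section monomials are counted as formal expressions.

**Proposition 6.1.** *Suppose $\mu_{b-1}<r<\mu_{b+1}$. Then the sum of $q^{\Delta_b+n_1+\dots+n_m}$ over the admissible monomials of length $m$ in $M_a$ equals $\chi_{a,m}$. Moreover, $(q)_m\chi_{a,m}$ has nonnegative coefficients.*

*Proof.* The case $m=0$ is clear. For $s\sim s'$, let
$$Y_m(s,s')=\sum q^{\sum_{i=1}^m iH(s_{i-1},s_i,s_{i+1})},$$
summed over the paths $a=s_0\sim\dots\sim s_{m+1}$ with $(s_m,s_{m+1})=(s,s')$. With $Q=q^m$, these sums are determined by
$$Y_0(s,s')=\delta_{a,s},\qquad Y_m(s,s')=\sum_{x\sim s}Q^{H(x,s,s')}Y_{m-1}(x,s). \tag{6.1}$$

**Step 1: trinomial identities.** For a function $g(I,J,K)$, put
$$[g]_{m,l}=\sum_{\substack{i,j,k\ge0\\ i+j+k=m,\ i-k=l}}q^{j^2/2}\frac{(q)_m}{(q)_i(q)_j(q)_k}\,g(q^i,q^j,q^k).$$
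These are variants of the $q$-trinomial coefficients of Andrews and Baxter [AB]. Inside the bracket we have $IJK=Q$ and $I/K=q^l$. Exchanging $I$ and $K$ changes $l$ to $-l$. Since $mj+2ik=(m^2-l^2+j^2)/2$,
$$(q)_mT_{m,l}=q^{(m^2-l^2)/2}[1]_{m,l}. \tag{6.2}$$

For $m\geq1$, shifting one summation index gives
$$\begin{aligned}
(1-Q)[g]_{m-1,l-1}&=[(1-I)\,g(I/q,J,K)]_{m,l},\\
(1-Q)[g]_{m-1,l}&=[q^{1/2}J^{-1}(1-J)\,g(I,J/q,K)]_{m,l},\\
(1-Q)[g]_{m-1,l+1}&=[(1-K)\,g(I,J,K/q)]_{m,l}.
\end{aligned} \tag{6.3}$$

We also have $[I(1-J)(q/J-1)]_{m,l}=[IJ(1-I)(1-K)]_{m,l}$. Indeed, the term $(i,j+2,k)$ on the left equals the term $(i+1,j,k+1)$ on the right, and all other terms vanish. Equivalently,
$$[qI(1-J)/J]_{m,l}=[I-Q-Q(I/K-I)]_{m,l}. \tag{6.4}$$

**Step 2: the recursion without boundaries.** For arbitrary integers $s\equiv\alpha\equiv b\pmod 2$, put $l=(s-\alpha)/2$ and
$$\Gamma_\pm(s)=\Delta_\alpha-\psi(s)+l(\mu_{s\pm1}-r)-\tfrac12l(l\pm1).$$
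Direct substitution gives $\Gamma_+(s)=\Gamma_-(s+2)$ and $\Gamma_+(s)-\Gamma_-(s)=l\sigma_s$. Define
$$\begin{aligned}
Z^\alpha_m(s,s+2)&=q^{\Gamma_+(s)}[K^{A_{s+2}}]_{m,l},\\
Z^\alpha_m(s,s)&=q^{\Gamma_-(s)+m/2}[(JK)^{-\sigma_s}]_{m,l}=q^{\Gamma_+(s)+m/2}[(IJ)^{-\sigma_s}]_{m,l},\\
Z^\alpha_m(s,s-2)&=q^{\Gamma_-(s)}[I^{B_{s-2}}]_{m,l}.
\end{aligned}$$
These definitions are invariant under the mirror symmetry, with $\alpha\mapsto p'-\alpha$. That symmetry exchanges $\Gamma_+$ with $\Gamma_-$, and $I$ with $K$.

Let $m\ge1$ and $C=q^{\Gamma_-(s)}/(1-Q)$. By (6.3),
$$Z^\alpha_{m-1}(s\pm2,s)=C[t_\pm]_{m,l},\qquad Q^{1/2}Z^\alpha_{m-1}(s,s)=C[t_0]_{m,l},$$
where $t_-,t_0,t_+$ are as follows. The entry $t_0$ in the last row also uses (6.4).

| $(A_s,B_s)$ | $t_-$ | $t_0$ | $t_+$ |
|---|---|---|---|
| $(1,0)$ | $K-IK$ | $IK-Q$ | $1-K$ |
| $(0,1)$ | $1-I$ | $IK-Q$ | $I-IK$ |
| $(0,0)$ | $1-I$ | $I-Q-Q(I/K-I)$ | $I/K-I$ |

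Write $\sigma=\sigma_s$ and let $\epsilon\in\{0,1\}$. In each row, expanding and using $Q=IJK$ gives
$$\begin{aligned}
Q^\sigma t_-+t_0+Q^\epsilon t_+&=(1-Q)(I/K)^\sigma K^\epsilon&&\text{if }\epsilon B_s=0,\\
t_-+Q^{-\sigma}t_0+t_+&=(1-Q)(JK)^{-\sigma},\\
Q^\epsilon t_-+t_0+Q^\sigma t_+&=(1-Q)I^\epsilon&&\text{if }\epsilon A_s=0.
\end{aligned} \tag{6.5}$$
The staircase condition allows us to take $\epsilon=A_{s+2}$ in the first line and $\epsilon=B_{s-2}$ in the third. For $s'\in\{s,s\pm2\}$ we obtain
$$Z^\alpha_m(s,s')=\sum_{x\in\{s,s\pm2\}}Q^{H(x,s,s')}Z^\alpha_{m-1}(x,s). \tag{6.6}$$

**Step 3: the boundaries.** Put $Z_m=\sum_\alpha\operatorname{sgn}(\alpha)Z^\alpha_m$. For given arguments this is a finite sum. We claim that
$$Z_{m-1}(0,2)=0\quad(b\text{ even}),\qquad QZ_{m-1}(-1,1)+Q^{1/2}Z_{m-1}(1,1)=0\quad(b\text{ odd}). \tag{6.7}$$
Since $\operatorname{sgn}(-\alpha)=-\operatorname{sgn}(\alpha)$, it suffices to show that the corresponding expressions in $Z^\alpha$ are even in $\alpha$. By (1.1), $\Delta_\alpha+r\alpha/2$ is even in $\alpha$.

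For the first claim, put $l=-\alpha/2$. Since $A_2=0$ and $\mu_1=\frac12$,
$$Z^\alpha_{m-1}(0,2)=q^{\Delta_\alpha-lr-l^2/2-\psi(0)}[1]_{m-1,l},$$
which is even in $\alpha$.

For the second claim, put $l=(1-\alpha)/2$, so that $\alpha\mapsto-\alpha$ becomes $l\mapsto1-l$. We have $(A_1,B_1)=(0,0)$, and hence $Qt_-+t_0=(I/K)(K-Q)$. The expression to be examined is therefore
$$\frac{q^{\Gamma_+(1)}[K-Q]_{m,l}}{1-Q}=q^{\Delta_\alpha-lr+l(1-l)/2-\psi(1)}\cdot\frac{q^{l/2}[K-Q]_{m,l}}{1-Q}.$$
The first factor is even in $\alpha$. Since $K-Q=JK(1-I)+K(1-J)$, (6.3) shows that the second factor equals
$$q^{1/2}\bigl([J\sqrt{IK}]_{m-1,l-1}+[J\sqrt{IK}]_{m-1,l}\bigr).$$
This is invariant under $l\mapsto1-l$, which proves (6.7).

For $s\sim s'$, (6.7) and its mirror image remove from the signed sum of (6.6) exactly the terms with $x\not\sim s$. So $Z_m$ satisfies the recursion in (6.1). Also $Z_0(s,s')=q^{\theta(a)}\delta_{a,s}$. Hence
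$$Z_m(s,s')=q^{\theta(a)}Y_m(s,s')\qquad(s\sim s'). \tag{6.8}$$

**Step 4: summing over the modes.** In the notation of §5, the $L_0$-weight of (1.2) is
$$\theta(a)+e_0=\theta(a)+\psi(b)+\sum_{i=1}^{m-1}i\,(e_{i-1}-2e_i+e_{i+1})+m(e_{m-1}-e_m).$$
Admissibility means (5.1) together with
$$e_{m-1}-e_m\ge\tfrac12+\epsilon(s_{m-1}),\qquad \epsilon(x):=\psi(x)-\psi(b)+\delta_{x,b}-\tfrac12.$$
For a fixed path, the slacks in these $m$ inequalities are independent nonnegative integers. Summing over them gives the factor $1/(q)_m$. The required generating function is thus
$$\frac{q^{\theta(a)+\psi(b)+m^2/2}}{(q)_m}\sum_{x\sim b}Q^{\epsilon(x)}Y_{m-1}(x,b). \tag{6.9}$$
Its numerator has nonnegative coefficients.

We have $\epsilon(b)=\frac12$. By hypothesis, $\epsilon(b-2)=r-\mu_{b-1}-\frac12$ and $\epsilon(b+2)=\mu_{b+1}-r-\frac12$ are nonnegative integers. Their sum is $\sigma_b\le1$. So at least one of the following holds:

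* $\mu_{b+1}=r+\frac12$ and $(\epsilon(b-2),\epsilon(b+2))=(\sigma_b,0)$;
* $\mu_{b-1}=r-\frac12$ and $(\epsilon(b-2),\epsilon(b+2))=(0,\sigma_b)$.

The first holds if $b=1$, and the second holds if $b=p'-1$.

Use (6.8) to replace $q^{\theta(a)}Y$ by $Z$ in (6.9). By (6.7) and its mirror image, we may then extend the sum to all $x\in\{b,b\pm2\}$. Apply the first or the third line of (6.5), respectively, with $\epsilon=0$. The contribution of $\alpha$ to the sum over $x$ is $\operatorname{sgn}(\alpha)$ times
$$q^{\Gamma_\pm(b)}[1]_{m,l}=q^{\Delta_\alpha-\psi(b)-l^2/2}[1]_{m,l},\qquad l=(b-\alpha)/2 .$$
By (6.2), the expression (6.9) equals $\chi_{a,m}$. ∎

## 7. Proofs of the theorems

**Proof of Theorem B.** We first recall why $\sum_m\chi_{a,m}=\operatorname{ch}M_a$; this is [FFJMT, Lemma 2.2]. In the definition of $T_{m,l}$, put $i'=i+j$ and $k'=k+j$. Then $mj+2ik=i'k'+(i'-j)(k'-j)$. The $q$-Chu–Vandermonde sum and the Durfee rectangle identity give
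$$\sum_{m\ge0}T_{m,l}=\sum_{i'-k'=l}q^{i'k'}\sum_j\frac{q^{(i'-j)(k'-j)}}{(q)_{i'-j}(q)_j(q)_{k'-j}}=\sum_{i'-k'=l}\frac{q^{i'k'}}{(q)_{i'}(q)_{k'}}=\frac1{(q)_\infty}.$$
Hence $\sum_m\chi_{a,m}=\sum_\alpha\operatorname{sgn}(\alpha)q^{\Delta_\alpha}/(q)_\infty$. This is Rocha-Caridi's formula [RC] for $\operatorname{ch}M_a$.

By Lemma 3.2 and Proposition 5.1, the admissible monomials span $M_a$. By Proposition 6.1, the number of them in each weight equals the dimension of that weight space. So they form a basis. Those of length at most $m$ are linearly independent and span $E_m(M_a)$. Formula (1.4) now follows from Proposition 6.1. ∎

Theorem A follows by §2.2.

**Proof of Theorem C.** (1)⇒(2). Let $\lambda$ be the piecewise linear function on $[0,p']$ through $(0,0)$, $(b,r)$ and $(p',p)$. By (1), its slopes lie in $[\frac12,1]$. By coprimality and $p\ge3$, it follows that $\frac12<\kappa<1$.

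For small $\delta>0$, the function $\lambda_\delta(k)=(1-\delta)\lambda(k)+\delta\kappa k$ has the same endpoints and has slopes in $(\frac12,1)$. It also satisfies $\lambda_\delta(b-1)<r<\lambda_\delta(b+1)$. Put $\mu_k=\lfloor\lambda_\delta(k)\rfloor+\frac12$ for $1\le k<p'$.

The slope bounds give the prescribed values at $k=1,2,p'-2,p'-1$. They also show that the increments are $0$ or $1$, with no two consecutive zeros. So $\mu$ extends to a staircase, and $\mu_{b-1}<r<\mu_{b+1}$.

(2)⇒(3) is part of Proposition 6.1.

(3)⇒(1). Take $a\in\{1,2\}$ with $a\equiv b\pmod 2$, and take $m=(a+b)/2$. Since $T_{m,l}=0$ for $|l|>m$, the only term of positive sign in $q^{-\Delta_a}(q)_m\chi_{a,m}$ comes from $\alpha=a$. It equals $(q)_mT_{m,l}$ with $l=(b-a)/2$, so that $m^2-l^2=ab$.

The polynomial $(q)_m/((q)_i(q)_j(q)_k)$ has degree $ij+jk+ik$. So the summand $(i,j,k)$ of $(q)_mT_{m,l}$ involves only exponents between $(ab+j^2)/2$ and $ab-ik$. All exponents of the positive term therefore lie in $[ab/2,\,ab]$.

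The term $\alpha=-a$ equals $-q^{ra}$, and all remaining terms have nonpositive coefficients. Nonnegativity thus requires $ab/2\le ra\le ab$, that is, $r\le b\le2r$. Mirror symmetry gives the other two inequalities.

Finally, suppose $b>2r$. The same computation shows that the lowest-order coefficient of $\chi_{a,m}$ is negative, so (1.4) is false. The case $p'-b>2(p-r)$ is the mirror image. If $p'>2p$, at least one of these two inequalities holds. ∎

## References

[AB] G. E. Andrews and R. J. Baxter, Lattice gas generalization of the hard hexagon model. III. $q$-trinomial coefficients, *J. Stat. Phys.* 47 (1987), 297–330.

[BH] F. Beukers and G. Heckman, Monodromy for the hypergeometric function ${}_nF_{n-1}$, *Invent. Math.* 95 (1989), 325–354.

[FFJMT] B. Feigin, E. Feigin, M. Jimbo, T. Miwa and Y. Takeyama, A $\phi_{1,3}$-filtration of the Virasoro minimal series $M(p,p')$ with $1<p'/p<2$, *Publ. RIMS* 44 (2008), 213–257. Numbering follows arXiv:math/0603070.

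[FHL] I. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic approaches to vertex operator algebras and modules, *Mem. Amer. Math. Soc.* 104 (1993), no. 494.

[FJMMT1] B. Feigin, M. Jimbo, T. Miwa, E. Mukhin and Y. Takeyama, A monomial basis for the Virasoro minimal series $M(p,p')$: the case $1<p'/p<2$, *Comm. Math. Phys.* 257 (2005), 395–423.

[FJMMT2] B. Feigin, M. Jimbo, T. Miwa, E. Mukhin and Y. Takeyama, Sets of rigged paths with Virasoro characters, *Ramanujan J.* 15 (2008), 123–145.

[H1] Y.-Z. Huang, A theory of tensor products for module categories for a vertex operator algebra, IV, *J. Pure Appl. Algebra* 100 (1995), 173–216.

[H2] Y.-Z. Huang, Virasoro vertex operator algebras, the (nonmeromorphic) operator product expansion and the tensor product theory, *J. Algebra* 182 (1996), 201–234.

[H3] Y.-Z. Huang, Differential equations and intertwining operators, *Commun. Contemp. Math.* 7 (2005), 375–400.

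[RC] A. Rocha-Caridi, Vacuum vector representations of the Virasoro algebra, in *Vertex Operators in Mathematics and Physics*, MSRI Publ. 3, Springer, 1985, 451–473.

[W] W. Wang, Rationality of Virasoro vertex operator algebras, *Int. Math. Res. Notices* (1993), no. 7, 197–211.
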